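\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
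\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of equidistribution of curves]{A Short Proof of Yang's
Equidistribution Theorem for Expanding Translates of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous spaces, equidistribution, Schubert varieties, weight
polytopes, Ratner's theorem}
\subjclass[2020]{22E40; 37A17; 14M15}

\begin{document}

\begin{abstract}
Pengyu Yang determined when the translates of an analytic curve by a diagonal
flow of a semisimple group equidistribute in a homogeneous space of finite
volume. We give a short proof of his theorems. Geometric invariant theory is
replaced by one extremal choice among finitely many polytopes. The curve is
never twisted, and the finite volume of the obstructing orbit comes from
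Fatou's lemma.

An example shows that one hypothesis of the original theorem has to be imposed
on subarcs. In that form it is necessary and sufficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Counting problems and Diophantine inequalities often lead to the same task:
to find the limit of a measure on a homogeneous space under a divergent
sequence of translations. For measures on orbits of subgroups, this was done
by Duke, Rudnick and Sarnak \cite{DRS93}, by Eskin and McMullen \cite{EM93},
and by Eskin, Mozes and Shah \cite{EMS96}. Measures on curves entered through
the work of Kleinbock and Margulis \cite{KM98} on extremal manifolds and of
Kleinbock and Weiss \cite{KW08} on Dirichlet's theorem.

Shah proved equidistribution of expanding analytic curves for
$\mathrm{SO}(n,1)$ \cite{Sha09a} and for a singular flow in $\SL_n(\R)$
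\cite{Sha09b}. Further flows in $\SL_n(\R)$ were treated by Shah and Lei Yang
\cite{SY16}. In \cite{Sha10b} Shah asked whether the evident algebraic
obstructions are the only ones for a general semisimple group. Pengyu Yang
\cite{Yan20} answered this question, using Kempf's theory of instability.
The purpose of this article is to reach his results by a shorter and more
elementary route. All references to statements of \cite{Yan20} are to the
arXiv version of September 2018.

\subsection{Non-escape of mass}\label{ss:setting}
Let $G=\mathbf G(\R)$, where $\mathbf G$ is a connected semisimple algebraic
group over $\R$. Let $a\colon\mathbb G_m\to\mathbf G$ be a cocharacter over
$\R$ which is non-trivial in every simple factor of $G$, and put
\[
P=\{g\in G: a(t)ga(t)^{-1}\text{ converges as }t\to\infty\}.
\]
Let $L$ be a Lie group containing $G$, and let $\Lambda$ be a lattice in $L$.
We assume that $X=L/\Lambda$ is connected, since otherwise no curve can
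equidistribute. Write $\mu_X$ for its invariant probability measure, and fix
$x_0\in X$ with $Gx_0$ dense.

Let $\phi\colon I\to G$ be an analytic curve on a compact interval, and set
$\widetilde\phi(s)=\phi(s)^{-1}P\in G/P$. All intervals have positive length.
We use two conditions, whose terms are recalled in Definition~\ref{def:schubert}.
The second implies the first.
\begin{enumerate}
\item[(a)] No unstable Schubert variety contains $\widetilde\phi(I)$.
\item[(A)] No weakly unstable Schubert variety contains $\widetilde\phi(I)$.
\end{enumerate}

\begin{theorem}[Non-escape of mass]\label{thm:mass}
Assume \textup{(a)}. For each $\epsilon>0$ there is a compact $K\subset X$
with $|\{s\in I:a(t)\phi(s)x_0\in K\}|\geq(1-\epsilon)|I|$ for all $t\geq1$.
\end{theorem}

Behind this lies a statement about representations.

\begin{theorem}[Linear stability]\label{thm:stability}
Assume \textup{(a)}, and let $V$ be a normed finite-dimensional
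representation of $G$. There is $C>0$ such that
\[
\sup_{s\in I}\|a(t)\phi(s)v\|\geq C\|v\|\qquad(t\geq1,\ v\in V).
\]
\end{theorem}

\subsection{Equidistribution}
We say that $\phi$ \emph{equidistributes} if
\[
\lim_{t\to\infty}\frac1{|I|}\int_I f(a(t)\phi(s)x_0)\,ds=\int_X f\,d\mu_X
\qquad\text{for all }f\in C_c(X).
\]

Since $L$ is only a Lie group, we must say what an algebraic subgroup of $L$
is. We call $F\subset L$ \emph{algebraic} if it is the identity component of
the stabilizer of finitely many vectors in the exterior algebra $\Ext\fl$ of
$\fl=\mathrm{Lie}(L)$. We call it \emph{proper} if $\dim F<\dim L$. A pair
$(F,g)$ is \emph{admissible} if $g\in G$, if $F$ is a proper algebraic subgroup
containing $a(t)$ for all $t>0$, and if $Fgx_0$ is closed and has a finite
$F$-invariant measure.

Suppose that $L$ is itself a real algebraic group, with $G$ an algebraic
subgroup. Then the full stabilizer is algebraic in the usual sense and
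contains $F$ with finite index. It contains $a(t)$ for all $t\neq0$, and its
orbit through $gx_0$ is again closed and of finite volume. So in this case the
theorems below also hold with the usual meaning of ``algebraic''.

\begin{theorem}\label{thm:main}
Assume \textup{(a)}. Then $\phi$ equidistributes if and only if
\begin{enumerate}
\item[\textup{(b)}] there is no admissible pair $(F,g)$ for which $\phi$ maps
a subinterval of $I$ into $P(F\cap G)g$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:subarc}
This is \cite[Theorem 1.3]{Yan20}, with one correction. There, condition (b)
excludes only the inclusion of the whole image $\phi(I)$ in $P(F\cap G)g$.
The argument for \cite[Proposition 5.6]{Yan20} gives this inclusion near one
point of $I$. It need not extend to all of $I$, because $P(F\cap G)g$ need
not be closed. In Section~\ref{sec:example} we give a curve in $\SL_4(\R)$
which satisfies the hypotheses as printed and does not equidistribute.
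Since Theorem~\ref{thm:main} is an equivalence, the correction loses no curve
for which the original conclusion is true.
\end{remark}

Under (A) no correction is needed, and only reductive obstructions occur.

\begin{theorem}\label{thm:reductive}
Assume \textup{(A)}, and assume that
\begin{enumerate}
\item[\textup{(B)}] there is no admissible pair $(F,g)$ with $F\cap G$
reductive and $\phi(I)\subset P(F\cap G)g$.
\end{enumerate}
Then $\phi$ equidistributes.
\end{theorem}

This is \cite[Theorem 1.5]{Yan20}. Yang's application to Dirichlet's theorem
for matrices is deduced from it, and we do not repeat that deduction.

\subsection{The proof and its sources}
We keep the scheme of \cite{Sha09a,Sha09b,Yan20}: non-divergence, unipotent
invariance, Ratner's theorem, linearization. From dynamics we quote only
the standard results stated as Theorem~\ref{thm:nondiv},
Lemma~\ref{lem:good} and Theorem~\ref{thm:ratner}, all of which are also used
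in \cite{Yan20}. From algebra we use only basic facts on algebraic groups.
There are four simplifications.

\begin{enumerate}[(1)]
\item Yang derives linear stability from Kempf's theorem \cite{Kem78} on
optimal one-parameter subgroups, a perturbation argument, and a monotonicity
property of the Bruhat order. We replace all three by
Lemma~\ref{lem:polytope}, whose proof is one paragraph. The vector $\delta$ in
that lemma is Kempf's optimal direction, described by a nearest point as in
Kirwan \cite{Kir84} and Ness \cite{Nes84}. That description is theirs. Our
observation is that the extremal choice alone gives the inequality needed
here. For later work on this step see Shah and Yang \cite{SY22}, who prove
an effective version of instability from Kempf's theorem, and Solan and Tamam
\cite{ST22}, who reprove both results geometrically.

\item To keep a limit of vectors inside a $G$-orbit, Yang follows Richard and
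Shah \cite{RS18} and linearizes the boundary of the orbit by another lemma of
Kempf. We keep their idea of an equivariant map, but write one down: an
exterior power of the derivative of the action. A trace computation then
replaces Matsushima's criterion.

\item The unipotent direction varies along the curve. Shah and Yang twist the
curve to make it constant. In general this requires the finiteness of the set
of real nilpotent orbits, and an untwisting step at the end. We record the
parameter instead, and take limits on $I\times X$. Invariance then comes from
integrating a derivative.

\item We treat all the obstructing vectors at once. Equidistribution holds if
$L$ fixes them, and this condition passes directly to quotients of $L$.
Otherwise their common stabilizer is the group $F$. Its orbit has finite
volume by Fatou's lemma, with no orbit closure theorem. The principle that
recurrence forces finite volume is due to Margulis and Dani; see
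\cite{Dan79}.
\end{enumerate}

\subsection{Conventions and organization}
In Sections~\ref{sec:linear}--\ref{sec:singular} we make the following
reductions. Multiply $\phi$ on the right by a constant, and move $x_0$
accordingly, so that $\phi$ takes values in the identity component $G^\circ$.
Lift $\phi$, and a power of $a$, to the real points of the simply connected
cover of $\mathbf G$. Replace $L$ by $L^\circ$, and $\Lambda$ by the stabilizer
of $x_0$. Conditions (a) and (A) are unaffected. We may thus assume:
\begin{itemize}
\item $G$ is connected, and its finite-dimensional representations are
algebraic;
\item $L$ is connected, $x_0=e\Lambda$, and $G$ acts through a homomorphism
$G\to L$, which need not be injective and is omitted from the notation;
\item the closure of $Gx_0$ has an interior point.
\end{itemize}
The last item holds because the original $G$ has finitely many components.
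These assumptions are inherited by the quotients of $L$ used below. A subset
of a vector space is called \emph{discrete} if its bounded subsets are finite.

Section~\ref{sec:linear} contains all the representation theory, including
Theorem~\ref{thm:stability}. Section~\ref{sec:nondiv} gives
Theorem~\ref{thm:mass}, and Section~\ref{sec:invariance} gives unipotent
invariance. Equidistribution is proved in Section~\ref{sec:singular}.
Section~\ref{sec:example} contains the necessity of (b) and the example.

\section{Linear stability and weight polytopes}\label{sec:linear}

Fix a maximal $\R$-split torus of $G$ containing $a$, with Lie algebra $\ft$
and Weyl group $W$. We identify $\ft$ with its dual by the Killing form
$(\cdot,\cdot)$. Write $a(t)=\exp((\log t)A)$ for $t>0$. Choose positive roots
so that $A$ is dominant, and let $B\subset P$ be the minimal parabolic
subgroup attached to the negative roots.

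\begin{definition}[\cite{Yan20}]\label{def:schubert}
For $w\in W$ let $\Sigma_w$ be the Zariski closure of $BwP/P$. A Schubert
variety $g\Sigma_w$, with $g\in G$, is \emph{unstable} if $(\delta,wA)>0$ for
some dominant $\delta\in\ft$. It is \emph{weakly unstable} if
$(\delta,wA)\geq0$ for some dominant $\delta\neq0$.
\end{definition}

Yang takes $\delta$ to be a cocharacter. This gives the same notions, since
cocharacters generate the dominant cone.

Let $V$ be a representation of $G$. Write $V=V^+\oplus V^0\oplus V^-$
according to the sign of the eigenvalues of $A$, and put
$V^{0-}=V^0\oplus V^-$. We use the maximum norm in an eigenbasis of $A$.
For $v\neq0$, let $\Pi(v)\subset\ft$ be the convex hull of the weights which
occur in $v$, and let
\[
m(v)=\max_{\chi\in\Pi(v)}(\chi,A)
\]
be the largest eigenvalue of $A$ occurring in $v$. Then $m(pv)=m(v)$ for
$p\in P$. Finally, put
\[
V_\phi=\{v\in V:\phi(s)v\in V^{0-}\text{ for all }s\in I\}.
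\]
We call the vectors of this subspace \emph{$\phi$-bounded}. By analyticity,
neither $V_\phi$ nor the conditions (a), (A) change when $I$ is replaced by a
subinterval.

\subsection{The farthest polytope}

\begin{lemma}\label{lem:polytope}
Let $v\neq0$. There are $g_0\in G$ and a dominant $\delta\in\ft$, of length
$|\delta|=\max_{h\in G}\dist(0,\Pi(hv))$, such that
\[
m(hv)\geq-(\delta,wA)\qquad\text{for all }w\in W,\ h\in Pw^{-1}Bg_0 .
\]
\end{lemma}

\begin{proof}
There are only finitely many polytopes $\Pi(hv)$. Choose $g_0$ so that
$\Pi(g_0v)$ is farthest from $0$, and let $-\delta$ be its point nearest to
$0$. After multiplying $g_0$ by a Weyl element, $\delta$ is dominant. By
convexity $\Pi(g_0v)$ lies in
\[
S=\{\chi\in\ft:(\chi,\delta)\leq-|\delta|^2\}.
\]
An element $b\in B$ changes weights only by sums of negative roots, so
$\Pi(bg_0v)\subset S$ as well. By the choice of $g_0$, this polytope has a
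point of length at most $|\delta|$. The only such point of $S$ is $-\delta$.
Hence $-\delta\in\Pi(bg_0v)$, and for $p\in P$ we get
\[
m(pw^{-1}bg_0v)=\max_{\chi\in\Pi(bg_0v)}(\chi,wA)\geq-(\delta,wA).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $v\neq0$.
\begin{enumerate}[\upshape(i)]
\item If \textup{(a)} holds, then $m(\phi(s)v)\geq0$ for some $s\in I$.
\item If \textup{(A)} holds and $v\in V_\phi$, then $0\in\Pi(hv)$ for all
$h\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $g_0$ and $\delta$ from Lemma~\ref{lem:polytope}. By the Bruhat
decomposition, there is $w$ with $\phi(s)\in Pw^{-1}Bg_0$ for infinitely many
$s$. For these $s$ we have $m(\phi(s)v)\geq-(\delta,wA)$. By analyticity,
$\widetilde\phi(I)\subset g_0^{-1}\Sigma_w$. Under (a) this forces
$(\delta,wA)\leq0$, which gives (i). Under (A) it forces $\delta=0$ or
$(\delta,wA)<0$. The latter is impossible for $v\in V_\phi$, which gives (ii).
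\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\pi$ be the projection onto $V^+\oplus V^0$ along $V^-$. By
Proposition~\ref{prop:key}(i), $v\mapsto\sup_s\|\pi(\phi(s)v)\|$ is a norm on
$V$. It is therefore at least $C\|v\|$ for some $C>0$. Finally,
$\|a(t)u\|\geq\|\pi(u)\|$ for all $u\in V$ and $t\geq1$.
\end{proof}

\begin{corollary}\label{cor:discrete}
Assume \textup{(a)}. Let $D\subset V$ be discrete and let $R>0$. For all large
$t$, every $v\in D$ with $\sup_{s}\|a(t)\phi(s)v\|\leq R$ belongs to $V_\phi$.
\end{corollary}

\begin{proof}
Such a $v$ is one of the finitely many points of $D$ of norm at most $R/C$.
For each of these which is not in $V_\phi$, the supremum tends to infinity
with $t$.
\end{proof}

\subsection{Bounded vectors}
Let $U=\exp\fg^+$. Multiplication $P\times U\to G$ is an open embedding.
If $u\in V^0$, $p\in P$ and $n\in U$, then
\begin{equation}\label{eq:PU}
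pnu\in V^{0-}\quad\Longrightarrow\quad nu=u,
\end{equation}
because $nu$ then lies in both $V^{0-}$ and $u+V^+$. We write $G_v$ for the
stabilizer of $v$.

\begin{proposition}\label{prop:bounded}
Assume \textup{(a)}, and let $v\in V_\phi$. There are $s_0\in I$, a compact
interval $J$ which is a neighborhood of $s_0$ in $I$, and $g\in G$ such that
$gv\in V^0$ and
\begin{equation}\label{eq:factor}
\phi(s)=p(s)n(s)g\qquad(s\in J),
\end{equation}
with continuous maps $p\colon J\to P$ and $n\colon J\to U\cap G_{gv}^\circ$.
Under \textup{(A)}, any $s_0\in I$ may be used.
\end{proposition}

\begin{proof}
Let $r=\dim Gv$. For $u\in V$, let $\tau(u)\in\Hom(\Ext^r\fg,\Ext^rV)$ be the
$r$-th exterior power of the linear map $Z\mapsto Zu$ from $\fg$ to $V$. The
map $\tau$ is continuous and $G$-equivariant, and $\tau(u)\neq0$ exactly when
$\dim Gu\geq r$.

Put $u(s)=\lim_{t\to\infty}a(t)\phi(s)v\in V^0$. Then
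$a(t)\phi(s)\tau(v)\to\tau(u(s))$, so the non-zero vector $\tau(v)$ is
$\phi$-bounded. By Proposition~\ref{prop:key} we have
$m(\phi(s_0)\tau(v))\geq0$ for some $s_0$, and under (A) for every $s_0$.
This means that $\tau(u)\neq0$ for $u=u(s_0)$. Now $u\in\overline{Gv}$, and
the orbits in $\overline{Gv}\setminus Gv$ have dimension less than $r$. Hence
$u\in Gv$.

The set $PUu$ is a neighborhood of $u$ in $Gv$, so it contains
$a(t)\phi(s_0)v$ for large $t$. By \eqref{eq:PU} this vector lies in $Pu$.
Thus $gv=u$ for some $g\in P\phi(s_0)$. For $s$ near $s_0$ we can write
$\phi(s)g^{-1}=p(s)n(s)\in PU$, and \eqref{eq:PU} gives $n(s)u=u$. Being
unipotent, $n(s)$ lies in $G_u^\circ$.
\end{proof}

For a subspace $E$ of a representation, let $p_E$ be a generator of
$\Ext^{\dim E}E$. Note that $a(t)\in G_{gv}^\circ$ for $t>0$.

\begin{lemma}\label{lem:trace}
In the situation of Proposition~\ref{prop:bounded}, let $E$ be a
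$G_{gv}^\circ$-invariant subspace of a representation of $G$. Then
$\tr(A|_E)\geq0$. If equality holds, then $g^{-1}p_E$ is $\phi$-bounded.
\end{lemma}

\begin{proof}
The unipotent elements $n(s)$ fix $p_E$. So \eqref{eq:factor} gives
$m(\phi(s)g^{-1}p_E)=m(p_E)=\tr(A|_E)$ for $s\in J$. Apply
Proposition~\ref{prop:key}(i) on $J$.
\end{proof}

\begin{corollary}\label{cor:reductive}
Assume \textup{(A)}, and let $v,g$ be as in Proposition~\ref{prop:bounded}.
Then $\phi(I)\subset PG_{gv}^\circ g$, and $G_{gv}$ is reductive.
\end{corollary}

\begin{proof}
Formula \eqref{eq:factor} gives $\phi(J)\subset PgG_v^\circ$. As $s_0$ is
arbitrary, the double coset $P\phi(s)G_v^\circ$ is locally constant in $s$,
hence constant. This is the first claim.

Put $u=gv$. Let $\fq$ be the Lie algebra of $G_u$, and $\fn$ that of its
unipotent radical. The trace of $A$ vanishes on $\fg$ and on the reductive
algebra $\fq/\fn$. Also $\fg/\fq\cong\fg u\subset V$. Hence
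$\tr(A|_\fn)=-\tr(A|_{\fg u})$. By Lemma~\ref{lem:trace} both traces vanish,
and $g^{-1}p_\fn$ is $\phi$-bounded.

A unipotent subgroup of $G$ is conjugate into the unipotent radical of $B$
\cite[\S8]{BT65}. If $\fn\neq0$, then for some $h\in G$ every weight of
$hp_\fn$ is therefore a non-empty sum of negative roots. So
$0\notin\Pi(hp_\fn)$, contrary to Proposition~\ref{prop:key}(ii).
\end{proof}

\section{Non-divergence of the translates}\label{sec:nondiv}

From now until the end of Section~\ref{sec:singular} we assume (a), and we
take $V=\Ext\fl$ with the adjoint action of $L$. We recall two standard
results. The first is the $(C,\alpha)$-good property of Kleinbock and Margulis.

\begin{lemma}[{\cite[Proposition 3.4]{KM98}, \cite[\S2.1]{Sha09a}}]\label{lem:good}
Let $\mathcal F$ be a finite-dimensional space of analytic functions on $I$.
There are $C_1,\alpha>0$ such that, whenever $f=\max_j|f_j|\not\equiv0$ for
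finitely many $f_j\in\mathcal F$,
\[
|\{s\in J:f(s)<\epsilon\}|\leq C_1\bigl(\epsilon/\sup\nolimits_Jf\bigr)^\alpha|J|
\]
for all $\epsilon>0$ and all subintervals $J\subset I$.
\end{lemma}

The second is the non-divergence criterion of Dani and Margulis \cite{DM91},
as extended in \cite[Theorem 2.2]{Sha96} and \cite{KM98}.

\begin{theorem}\label{thm:nondiv}
There is a $\Lambda$-invariant discrete set $D_0\subset V\setminus\{0\}$ with
the following property. Given an analytic curve $\phi\colon J\to L$ on a
compact interval and $\epsilon,R>0$, there is a compact $K\subset X$ such that
for all $h_1,h_2\in L$ at least one of the following holds:
\begin{enumerate}[\upshape(I)]
\item $\sup_{s\in J}\|h_1\phi(s)h_2v\|<R$ for some $v\in D_0$;
\item $|\{s\in J:h_1\phi(s)h_2x_0\in K\}|\geq(1-\epsilon)|J|$.
\end{enumerate}
\end{theorem}

For this formulation, with arbitrary $L$ and $\Lambda$, see
\cite[\S3.3]{Sha09b} or \cite[Proposition 3.3]{Sha10a}. The curves there lie
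in a horospherical subgroup, but they enter the proof only through
Lemma~\ref{lem:good}, applied to their matrix coefficients on $V$.

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Take $C$ from Theorem~\ref{thm:stability}, and choose $R>0$ with
$R\leq C\|v\|$ for all $v\in D_0$. Then (I) fails for $h_1=a(t)$ and $h_2=e$.
\end{proof}

\section{Invariance under a fibered unipotent flow}\label{sec:invariance}

Suppose that $\dim L>0$. Let $\xi(s)=\phi'(s)\phi(s)^{-1}$, viewed as an
element of $\fl$.

We claim that $\xi(I)\not\subset\fl^{0-}$. Otherwise $\ad\xi(s)$ preserves
$\fl^-$ for all $s$, and hence so does $\phi(s)\phi(s_0)^{-1}$ for all $s,s_0$.
Proposition~\ref{prop:key}(i) then gives $\fl^-=0$. But $\fg^-$ meets every
simple ideal of $\fg$ non-trivially. So $G$ would act trivially on $X$,
although $\overline{Gx_0}$ has an interior point.

Let $k>0$ be the largest eigenvalue of $\ad A$ for which the corresponding
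component $Y(s)$ of $\xi(s)$ is not identically zero. Then $Y$ is analytic,
each $\ad Y(s)$ is nilpotent, and
\begin{equation}\label{eq:Y}
t^{-k}\Ad(a(t))\xi(s)\longrightarrow Y(s)\qquad\text{uniformly on }I.
\end{equation}

Let $\nu_t$ be the image of normalized Lebesgue measure under
$s\mapsto(s,a(t)\phi(s)x_0)\in I\times X$. By Theorem~\ref{thm:mass} these
measures are tight. Fix a weak limit $\nu=\lim\nu_{t_i}$ with $t_i\to\infty$.
It is a probability measure whose first marginal is normalized Lebesgue
measure.

\begin{proposition}\label{prop:invariance}
The flow $T_r(s,x)=(s,\exp(rY(s))x)$ preserves $\nu$.
\end{proposition}

\begin{proof}
Let $f$ be smooth, with compact support in the interior of $I\times X$. We let
$\fl$ act on $f$ by differentiation in the second variable. Then
\[
0=\frac{t^{-k}}{|I|}\int_I\frac{d}{ds}f(s,a(t)\phi(s)x_0)\,ds
=\int\Bigl(t^{-k}\partial_sf+\bigl(t^{-k}\Ad(a(t))\xi(s)\bigr)f\Bigr)\,d\nu_t .
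\]
By \eqref{eq:Y} we get $\int Y(s)f\,d\nu=0$. Applied to $f\circ T_r$, this
says that $\frac{d}{dr}\int f\circ T_r\,d\nu=0$.
\end{proof}

\section{Singular sets and equidistribution}\label{sec:singular}

\subsection{Ratner's theorem and linearization}
Let $\cH$ be the set of closed connected subgroups $H\subset L$ such that
$H\cap\Lambda$ is a lattice in $H$, and some $\Ad$-unipotent one-parameter
subgroup of $H$ is ergodic for the $H$-invariant probability measure $\mu_H$ on
$Hx_0$. The orbit $Hx_0$ is then closed. Write $p_H=p_\fh$, where
$\fh=\mathrm{Lie}(H)$.

\begin{theorem}[Ratner \cite{Rat91}; Dani and Margulis {\cite[Theorem 3.4]{DM93}}]
\label{thm:ratner}
The set $\cH$ is countable, and $\Lambda p_H$ is discrete for each $H\in\cH$.
A probability measure on $X$ which is invariant and ergodic under an
$\Ad$-unipotent one-parameter subgroup has the form $g\mu_H$, where $H\in\cH$
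and $gHg^{-1}$ contains that subgroup.
\end{theorem}

We keep the notation of Section~\ref{sec:invariance}. For $H\in\cH$ put
$D_H=\pm\Lambda p_H$, and for $x=gx_0$ put $D_H(x)=gD_H$. Let $Z_H$ be the
Borel set of those $(s,x)\in I\times X$ for which the equation
\[
Y(s)\wedge v=0,\qquad v\in D_H(x),
\]
has exactly one solution up to sign. The next proof is the linearization
argument of \cite{DM93,MS95,Sha09a}, with $Y(s)$ allowed to vary.

\begin{proposition}\label{prop:linearization}
If $D_H\cap V_\phi=\emptyset$, then $\nu(Z_H)=0$.
\end{proposition}

\begin{proof}
It suffices to show that $\nu(E)=0$ for each compact $E\subset Z_H$ on which
the solution has norm less than some constant $R$. Fix $0<\epsilon<1$. For
$\eta>0$ define
\[
\|v\|_s=\max\bigl\{\epsilon\|v\|/R,\ \|Y(s)\wedge v\|/\eta\bigr\}.
\]
Let $O$ be the set of $(s,x)$ such that $D_H(x)$ contains exactly one pair
$\pm v$ with $\|v\|_s\leq1$, and this pair satisfies $\|v\|_s<\epsilon$.
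Since $D_H$ is discrete, $O$ is open.

For small $\eta$ we have $E\subset O$. Otherwise, along a sequence $\eta\to0$,
we find points of $E$ having two distinct pairs with $\|v\|_s\leq1$. As $E$ is
compact and $D_H$ is discrete, a limit point in $E$ then has two distinct
pairs of solutions, which is impossible. Fix such an $\eta$.

For $v\in D_H$ put $f_v(s)=\|a(t)\phi(s)v\|_s$. By
Corollary~\ref{cor:discrete}, for large $t$ we have $\sup_If_v>1$ for all
$v\in D_H$. Lemma~\ref{lem:good} applies to $f_v$, with $\mathcal F$ spanned by
the matrix coefficients of $\phi$ and their products with the coordinates of
$Y$. So $C_1$ and $\alpha$ do not depend on $t,v,\epsilon,\eta$.

Let $S=\{s\in I:(s,a(t)\phi(s)x_0)\in O\}$. Given $s\in S$, choose $v$ with
$f_v(s)<\epsilon$, and let $J_s$ be the component of $\{f_v<1\}$ containing
$s$. Then $\sup_{J_s}f_v=1$. By the definition of $O$ we have $f_v<\epsilon$
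on all of $S\cap J_s$. Hence $|S\cap J_s|\leq C_1\epsilon^\alpha|J_s|$.

Any compact subset of $S$ is covered by finitely many of the intervals $J_s$,
and a minimal subcover has multiplicity at most two. Thus
$|S|\leq2C_1\epsilon^\alpha|I|$, and
\[
\nu(E)\leq\nu(O)\leq\liminf_i\nu_{t_i}(O)\leq2C_1\epsilon^\alpha .
\]
Now let $\epsilon\to0$.
\end{proof}

\subsection{A linear criterion for equidistribution}
Put
\[
\cV=\{v\in V_\phi:\Lambda v\text{ is discrete}\}.
\]

\begin{theorem}\label{thm:criterion}
If $L$ fixes every vector of $\cV$, then $\phi$ equidistributes.
\end{theorem}

\begin{proof}
We use induction on $\dim L$, the case $\dim L=0$ being trivial. Let $\nu$ be
a limit as above, and let $\mu$ be its projection to $X$. We must show that
$\mu=\mu_X$.

Put $U_s=\exp(\R Y(s))$. By Proposition~\ref{prop:invariance} and
Theorem~\ref{thm:ratner}, almost every ergodic component of $\nu$ is a measure
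$g\mu_H$ on a fiber $\{s\}\times X$, with $Y(s)\neq0$, $H\in\cH$ and
$U_s\subset gHg^{-1}$. Almost every point $x$ of such a component has a dense
$U_s$-orbit in $gHx_0$. Fix such an $x$. Changing $g$ within $gH$, we may
assume $x=gx_0$. Then, for every closed subgroup $H'$,
\begin{equation}\label{eq:minimal}
U_s\subset H'\text{ and }H'x\text{ is closed}
\quad\Longrightarrow\quad gHg^{-1}\subset H',
\end{equation}
because $gHg^{-1}x\subset H'x$ and $H$ is connected.

\emph{Step 1: almost every $H$ is normal.} We have $Y(s)\wedge gp_H=0$.
Suppose that also $Y(s)\wedge g\gamma p_H=0$ with $\gamma\in\Lambda$. Applying
\eqref{eq:minimal} to $H'=(g\gamma)H(g\gamma)^{-1}$ shows that $\gamma$
normalizes $H$. So $\gamma p_H=cp_H$, and $c=\pm1$ because $\Lambda p_H$ is
discrete. Thus $(s,x)\in Z_H$, and the component gives full measure to $Z_H$.

If $H$ is not normal, then no vector of $D_H$ is fixed by $L$. By hypothesis
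$D_H\cap V_\phi=\emptyset$, so $\nu(Z_H)=0$ by
Proposition~\ref{prop:linearization}. Since $\cH$ is countable, Step 1 follows.

\emph{Step 2: only one $H$ occurs.} For normal $H\in\cH$, the set
$\{s:Y(s)\in\fh\}$ is finite or equal to $I$. After discarding countably many
$s$, every $H$ which occurs therefore satisfies $Y(I)\subset\fh$. All orbits
of these normal subgroups are closed. By \eqref{eq:minimal}, any two of them
contain each other. Hence $\mu$ is an average of measures $g\mu_H$ for a
single normal subgroup $H\neq\{e\}$ in $\cH$.

\emph{Step 3: passing to $L/H$.} The image $\bar\Lambda$ of $\Lambda$ is a
lattice in $\bar L=L/H$. The connected semisimple group $G$ acts trivially on
the line $\R p_H$. So $p_H\in\cV$, and $L$ fixes $p_H$. Therefore wedging with
$p_H$ is an $L$-equivariant linear embedding $\Ext(\fl/\fh)\to\Ext\fl$. It maps
$\phi$-bounded vectors with discrete $\bar\Lambda$-orbit into $\cV$, so these
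vectors are fixed by $\bar L$.

By induction, $\mu$ and $\mu_X$ have the same projection to
$\bar L/\bar\Lambda$. Both are averages of measures $g\mu_H$, and $g\mu_H$
depends only on the image of $g$ in $\bar L/\bar\Lambda$. Hence $\mu=\mu_X$.
\end{proof}

\subsection{The obstruction and the proof of the main theorems}
Choose $v_1,\dots,v_d\in\cV$ with the same span as $\cV$, and put
$\mathbf v=(v_1,\dots,v_d)\in V^d$. This vector is $\phi$-bounded, and
$\Lambda\mathbf v$ is discrete. Let $N$ be the identity component of its
stabilizer in $L$. Then $N$ fixes $\cV$ pointwise. The orbit $Nx_0$ is closed,
because $\Lambda\mathbf v$ is closed.

Apply Proposition~\ref{prop:bounded} to $\mathbf v$, obtaining $g$, $J$,
$p(s)$ and $n(s)$. Put $F=gNg^{-1}$. This is an algebraic subgroup containing
$G_{g\mathbf v}^\circ$. In particular it contains $n(s)$ and $a(t)$ for $t>0$.

\begin{proposition}\label{prop:finite}
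The closed orbit $M=Fgx_0=gNx_0$ has a finite $F$-invariant measure.
\end{proposition}

\begin{proof}
A right Haar measure of $F$ induces a measure $\sigma$ on $M$. It is finite on
compact subsets of $X$, since $M$ is closed. For $f\in F$ and $E\subset M$,
\begin{equation}\label{eq:scaling}
\sigma(fE)=\det(\Ad f|_\ff)\,\sigma(E).
\end{equation}
Apply Theorem~\ref{thm:stability} on $J$, and choose $R>0$ with
$R\leq C\|v\|$ for all $v\in D_0$. Take $K$ from Theorem~\ref{thm:nondiv} for
$J$, $R$ and $\epsilon=1/2$. Consider the sets
\[
\Omega_t=\{(s,z)\in J\times M:a(t)\phi(s)g^{-1}z\in K\}.
\]
We estimate their slices in both directions.

\emph{Slices with $z$ fixed.} If $v\in D_0\cap V_\phi$, then $v\in\cV$, so $N$
fixes $v$. If $v\in D_0\setminus V_\phi$, then $\{h\in N:hv\in V_\phi\}$ is a
proper analytic subset of $N$, hence a null set. So almost every $h\in N$
satisfies $hD_0\cap V_\phi\subset D_0$.

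Fix such an $h$, and apply Corollary~\ref{cor:discrete} to $hD_0$. For large
$t$, a vector $v\in hD_0$ with $\sup_J\|a(t)\phi(s)v\|<R$ would lie in $V_\phi$,
hence in $D_0$. This contradicts the choice of $R$. So alternative (II) of
Theorem~\ref{thm:nondiv} holds for $h_1=a(t)$ and $h_2=h$. Taking $z=ghx_0$,
we find that for $\sigma$-almost every $z$,
\begin{equation}\label{eq:lower}
|\{s:(s,z)\in\Omega_t\}|\geq|J|/2\qquad\text{for all large }t.
\end{equation}

\emph{Slices with $s$ fixed.} The elements $a(t)p(s)a(t)^{-1}$, for $t\geq1$
and $s\in J$, stay in a compact set. By \eqref{eq:factor} there is thus a
compact $K'\subset M$ such that $(s,z)\in\Omega_t$ implies $a(t)n(s)z\in K'$.
Since $n(s)$ is unipotent, \eqref{eq:scaling} and Lemma~\ref{lem:trace} give
\begin{equation}\label{eq:upper}
\sigma\{z:(s,z)\in\Omega_t\}\leq t^{-\tr(A|_\ff)}\sigma(K')\leq\sigma(K').
\end{equation}

By Fatou's lemma and Fubini's theorem, \eqref{eq:lower} and \eqref{eq:upper}
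give $\sigma(M)\leq2\sigma(K')<\infty$. Taking $E=M$ in \eqref{eq:scaling} now
shows that $\sigma$ is $F$-invariant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:reductive}]
Suppose that $\phi$ does not equidistribute. By Theorem~\ref{thm:criterion},
$L$ does not fix $\mathbf v$, so $F$ is proper. By
Proposition~\ref{prop:finite}, $(F,g)$ is admissible. By \eqref{eq:factor},
$\phi(J)\subset P(F\cap G)g$. Thus (b) fails.

The groups $F\cap G$ and $G_{g\mathbf v}$ have the same identity component.
So under (A), Corollary~\ref{cor:reductive} shows that $F\cap G$ is reductive
and that $\phi(I)\subset P(F\cap G)g$. Thus (B) fails.

The necessity of (b) is Lemma~\ref{lem:necessary} below.
\end{proof}

\section{Sharpness and an example in a Grassmannian}\label{sec:example}

We return to the setting of \S\ref{ss:setting}. This section is not needed
for the sufficiency of (b) or (B).

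\subsection{Necessity of (b)}
The following is Shah's obstruction \cite{Sha10b}, applied to a subarc.

\begin{lemma}\label{lem:necessary}
Let $F\subset L$ be a closed subgroup with $\dim F<\dim L$ which contains
$a(t)$ for $t>0$. Let $g\in G$ be such that $M=Fgx_0$ is closed. If
$\phi(J)\subset PFg$ for a subinterval $J$, then $\phi$ does not
equidistribute.
\end{lemma}

\begin{proof}
There is a compact $P_1\subset P$ such that $S=\{s\in J:\phi(s)\in P_1Fg\}$ has
positive measure. Let $Q_j$ be the closure of
$\bigcup_{t\geq j}a(t)P_1a(t)^{-1}$. These compact sets decrease to a subset of
the centralizer $Z_G(a)$. For $s\in S$ and $t\geq j$, the point
$a(t)\phi(s)x_0$ lies in the closed set $Q_jM$.

If $\phi$ equidistributes, then $\mu_X(Q_jM)\geq|S|/|I|$ for all $j$. So
$Z_G(a)M$ has positive measure, and hence $\fg^0+\ff=\fl$. As $\ff$ is
$A$-invariant, it contains $\fg^+$ and $\fg^-$, which generate $\fg$. Then
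$G^\circ x_0$ lies in the nowhere dense set $g^{-1}M$. This contradicts the
density of $Gx_0$.
\end{proof}

\subsection{Why subintervals are needed}
Let $G=L=\SL_4(\R)$, $\Lambda=\SL_4(\Z)$, $x_0=e\Lambda$ and
$a(t)=\diag(t,t,t^{-1},t^{-1})$. Then $G/P$ is the Grassmannian of planes in
$\R^4$. On $I=[0,1]$ put
\[
\phi(s)=\begin{pmatrix}1_2&\Psi(s)\\0&1_2\end{pmatrix},\qquad
\Psi(s)=s\begin{pmatrix}1&e^{s^2}\\e^s&e^{s+s^2}\end{pmatrix}.
\]

\begin{proposition}
This curve satisfies \textup{(a)}, and $\phi(I)\not\subset PFg$ for every
admissible pair $(F,g)$, in either meaning of ``algebraic''. However, $\phi$
does not equidistribute.
\end{proposition}

\begin{proof}
The functions $s$, $e^s$ and $e^{s^2}$ are algebraically independent. So in
the affine chart of $G/P$ given by $2\times2$ matrices, the Zariski closure of
$\widetilde\phi(I)$ is the three-dimensional cone $\{\det=0\}$. Its vertex,
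which is a singular point, is $\widetilde\phi(0)$.

A Schubert variety $g\Sigma_w$ containing the curve thus has dimension $3$ or
$4$. This means that $wA$ is $\diag(-1,1,-1,1)$ or $\diag(-1,-1,1,1)$. In both
cases $(\delta,wA)\leq0$ for all dominant $\delta$. This proves (a).

Suppose that $(F,g)$ is admissible and $\phi(I)\subset PFg$. Let $\mathcal O$
be the orbit of the base point of the complex Grassmannian under the Zariski
closure of $F$. Then $g^{-1}\mathcal O$ is smooth, is open in its closure, and
contains $\widetilde\phi(I)$. If its dimension were $3$, the cone would be a
component of its closure in our chart, and would be smooth at the vertex.
Hence $\dim\mathcal O=4$, that is, $\ff+\fg^{0-}=\fg$. As $\ff$ is
$A$-invariant, $\fg^+\subset\ff$. The group $F$ has a lattice, so it is
unimodular, and $\tr(A|_\ff)=0$. This forces $\fg^-\subset\ff$. Thus $\ff=\fg$,
a contradiction.

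Finally, let $v=e_3\wedge e_4\in\Ext^2\R^4$. The component of $\phi(s)v$ of
positive weight is $\det\Psi(s)\,e_1\wedge e_2=0$, so $v$ is $\phi$-bounded.
Proposition~\ref{prop:bounded} gives $g$ and $J$ with $\phi(J)\subset PFg$,
where $F=G_{gv}^\circ$ contains $a(t)$ for $t>0$. The orbit $Fgx_0$ is closed
because $\Lambda v$ is discrete. By Lemma~\ref{lem:necessary}, $\phi$ does not
equidistribute.
\end{proof}

\end{document}
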